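# The radial Itô formula from a one-sided Taylor inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Itô formula of Baudoin, Grong, Kuwada, Neel and Thalmaier for the radial part of sub-Riemannian Brownian motion. It is the textbook proof of Itô's formula, with Taylor's expansion replaced by an inequality. It needs no curvature hypothesis and no foliation, and it also applies to the sub-Riemannian distance itself. Their comparison theorem on Sasakian manifolds then follows in a few lines, in a stronger, pathwise form.

## 1. Results and background

Let $(M,g)$ be a complete connected Riemannian manifold with volume $\mu$. Let $\mathcal H\subset TM$ be a bracket-generating subbundle of rank $n\ge2$. (The rank condition is automatic if $\mathcal H\neq TM$.) For $\varepsilon>0$, let $d_\varepsilon$ be the distance of the complete metric
$$g_\varepsilon=g|_{\mathcal H}\oplus\varepsilon^{-1}g|_{\mathcal H^\perp},$$
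and let $d_0$ be the sub-Riemannian distance. Thus $d_0\ge d_\varepsilon$.

Let $\xi$ be the diffusion generated by $L=\Delta_{\mathcal H}=\operatorname{div}_\mu\nabla_{\mathcal H}$, started at $x_1$, with lifetime $\zeta$. Fix $x_0\in M$ and write
$$r=r_\varepsilon=d_\varepsilon(x_0,\cdot),\qquad S=\{x_0\}\cup\operatorname{Cut}_\varepsilon(x_0).$$
Derivatives of $r$ are classical off $S$ and are set to zero on $S$.

The paper [1] has two main theorems, an Itô formula and a comparison theorem. We prove both.

**Theorem A (Itô formula).** *Let $\varepsilon>0$ and $x_1\in M$. Almost surely, for all $t<\zeta$,*
$$r(\xi_t)=r(x_1)+\beta_t+\int_0^t Lr(\xi_u)\,du-l_t, \tag{1}$$
*where:*

- *the integral converges absolutely;*
- *$\beta$ is a continuous martingale on $[0,\infty)$ with $\beta_0=0$ and $\langle\beta\rangle_t=2\int_0^{t\wedge\zeta}|\nabla_{\mathcal H}r|^2(\xi_u)\,du\le 2t$;*
- *$l$ is continuous, adapted and non-decreasing, and increases only when $\xi_t\in\operatorname{Cut}_\varepsilon(x_0)$.*

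*The same holds for $\varepsilon=0$, with $\langle\beta\rangle_t=2(t\wedge\zeta)$, if there are no non-trivial abnormal minimizers and either $x_1\ne x_0$ or $Lr\le C/r$ near $x_0$.*

The case $\varepsilon>0$ contains [1, Theorem 3.1]. There the formula is written at time $t\wedge\zeta$. At a finite lifetime it is to be read as a left limit, and both sides are then $+\infty$.

For the second theorem, recall the functions $F_{\rm Rie}(u,k)$ and $F_{\rm Sas}(u,k)$ of [1, 2]. With $y=\sqrt{|k|}\,u/2$, the half-angle formulas put them in the following form.

| | $k>0$ | $k=0$ | $k<0$ |
|---|---|---|---|
| $F_{\rm Rie}$ | $\sqrt k\cot 2y$ | $1/u$ | $\sqrt{-k}\coth 2y$ |
| $F_{\rm Sas}$ | $\frac{\sqrt k}2\Big(\cot y+\frac1{1/y-\cot y}\Big)$ | $4/u$ | $\frac{\sqrt{-k}}2\Big(\coth y+\frac1{\coth y-1/y}\Big)$ |

Put $b=F_{\rm Sas}(\cdot,k_1)+(n-2)F_{\rm Rie}(\cdot,k_2)$. Let $\Lambda$ be the first positive pole of $b$, with $\Lambda=\infty$ if there is none. The model diffusion solves
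$$d\tilde\xi_t=b(\tilde\xi_t)\,dt+\sqrt2\,dW_t,\qquad \tilde\xi_0=r_0(x_1), \tag{2}$$
where $W$ is a standard Brownian motion. Let $\tau_R$ and $\tilde\tau_R$ be the hitting times of $R$ by $r_0(\xi)$ and $\tilde\xi$.

**Theorem B (comparison).** *Let $\mathcal H$ be the horizontal bundle of a Sasakian foliation. Assume that the curvatures defined in [2] satisfy $\mathbf K_{\mathcal H,J}\ge k_1$ and $\mathbf{Ric}_{\mathcal H,J^\perp}\ge(n-2)k_2$ on unit horizontal vectors. Then $\zeta=\infty$, and $W$ can be chosen so that almost surely*
$$r_0(\xi_t)\le\tilde\xi_t\quad\text{for all }t\ge0. \tag{3}$$
*In particular, for all $x_1\in M$, $R>0$ and $s\le R$,*
$$\mathbb P\{r_0(\xi_t)<s,\ t\le\tau_R\}\ \ge\ \mathbb P\{\tilde\xi_t<s,\ t\le\tilde\tau_R\}. \tag{4}$$

Inequality (4) is [1, Theorem 5.2]. The Cheng-type eigenvalue bounds of [1] are recovered in Section 5.

### Earlier proofs

For Riemannian Brownian motion, (1) is due to Kendall [3]. The term $l$ was analysed by Cranston, Kendall and March [4], and by Le and Barden [5] for general semimartingales. Kuwada and Kuwae [6] treated RCD spaces. The sub-Riemannian formula was proved in [1] for totally geodesic foliations of Yang–Mills type. Baudoin [7] has since studied radial processes on foliations with minimal leaves. The simplest proofs of (1) and (4) in the sub-Riemannian setting that I know of are those of [1].

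The proof of (1) in [1] follows Kendall's scheme. It cuts the path by two interlaced sequences of stopping times near the cut locus. A Laplacian comparison theorem then gives a supermartingale, and hence a semimartingale decomposition. The martingale representation theorem and a limit over the cuttings identify the martingale part, and a second such limit constructs $l$. The potential theory of Dirichlet forms shows that $x_0$ is not hit.

Inequality (4) is proved there by a separate argument, following Ichihara [8]. It uses monotonicity of the model heat flow, a distributional inequality across the cut locus, and a parabolic comparison principle.

### What is new

Our proof uses none of the steps just listed. We define $\beta$ at the outset as a stochastic integral and put $A=r(\xi)-r(x_1)-\beta$. Summing a one-sided Taylor inequality over a deterministic partition gives $dA\le C\,dt$ locally. So $dA$ is a signed measure, and it is non-positive on every Lebesgue-null set of times. The times spent in the cut locus form such a set, and the restriction of $-dA$ to it is $dl$.

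The statements also go beyond [1]. Theorem A has no foliation or curvature hypothesis and includes $\varepsilon=0$, and the comparison (3) is pathwise.

The individual devices are classical. Moving the base point along a geodesic is Calabi's trick [9], which is also used in [1]. Convex functions of semimartingales were treated by Meyer and Bouleau (see [10]). One-sided inequalities are summed along partitions in [11], for $C^1$ functions with a convexity property. Lemma 2 adapts the usual proof that planar Brownian motion misses points. Section 4 uses the easiest case of the one-dimensional comparison argument in [12].

## 2. Standard facts and notation

Besides basic stochastic calculus, Theorem A uses three facts.

**(F1)** The set $S$ is closed and $\mu$-null. Off $S$, the function $r$ is smooth and $|\nabla_{\mathcal H}r|\le1$, with equality if $\varepsilon=0$.

**(F2)** If $z$ is the midpoint of a minimizing geodesic from $x_0$ to $x\neq x_0$, then $d_\varepsilon$ is smooth near $(z,x)$.

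**(F3)** For $t>0$, the law of $\xi_t$ on $\{t<\zeta\}$ is absolutely continuous with respect to $\mu$.

For $\varepsilon>0$, (F1) and (F2) are textbook Riemannian geometry. For $\varepsilon=0$ they hold when there are no non-trivial abnormal minimizers; see [13, Proposition 8] and [14, §§1–2]. Fact (F3) is Hörmander's theorem.

By (F1), (F3) and Fubini's theorem, almost surely
$$E=\{t\in(0,\zeta):\xi_t\in S\}\quad\text{has Lebesgue measure zero.} \tag{5}$$

To avoid changing charts, embed $M$ as a closed submanifold of some $\mathbb R^N$. The embedding need not be isometric. Let $\pi$ be the normal projection of a tubular neighbourhood onto $M$, and let $Df$ be the Euclidean gradient of $f\circ\pi$.

Applying $L$ to the coordinate functions $x^i$ gives, on $[0,\zeta)$,
$$d\xi_t=dZ_t+v(\xi_t)\,dt,\qquad d\langle Z^i,Z^j\rangle_t=2\langle\nabla_{\mathcal H}x^i,\nabla_{\mathcal H}x^j\rangle(\xi_t)\,dt,$$
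where $Z$ is a local martingale and $v^i=Lx^i$. For smooth $f$, the ordinary Itô formula reads
$$d f(\xi_t)=Df(\xi_t)\cdot dZ_t+Lf(\xi_t)\,dt. \tag{6}$$

Define
$$\beta_t=\int_0^{t\wedge\zeta}Dr(\xi_u)\cdot dZ_u .$$
By the chain rule, $\sum_iD_ir\,\nabla_{\mathcal H}x^i=\nabla_{\mathcal H}r$. So the bracket of this vector stochastic integral is $2\int_0^{t\wedge\zeta}|\nabla_{\mathcal H}r|^2(\xi_u)\,du\le2t$. Hence $\beta$ is a well-defined continuous martingale on $[0,\infty)$.

## 3. Proof of Theorem A

**Lemma 1 (one-sided Taylor inequality).** *For each compact $K\subset M\setminus\{x_0\}$ there is $C$ such that, for all $x\in K\setminus S$ and $y\in K$,*
$$|Dr(x)|\le C,\qquad r(y)-r(x)\le Dr(x)\cdot(y-x)+C|y-x|^2 .$$

*Proof.* The set
$$\Gamma=\{(z,x)\in M\times K:\ r(z)=d_\varepsilon(z,x)=r(x)/2\}$$
is compact. By (F2), $\Phi(z,y)=d_\varepsilon(z,\pi y)$ is smooth near $\Gamma$ in $M\times\mathbb R^N$. So for some $\delta>0$, its first two derivatives in $y$ are bounded uniformly over $(z,x)\in\Gamma$ and $|y-x|\le\delta$.

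Given $x\in K\setminus S$, choose $z$ with $(z,x)\in\Gamma$. The triangle inequality gives
$$r(y)-r(x)\le\Phi(z,y)-\Phi(z,x)\qquad(y\in M),$$
with equality at $y=x$. Hence $Dr(x)=\nabla_y\Phi(z,x)$, which is bounded. Taylor's formula for $\Phi$ gives the claim when $|y-x|\le\delta$. For $|y-x|>\delta$ it suffices to enlarge $C$, since $r$ is bounded on $K$. ∎

**Lemma 2 (the base point).** *Let $\rho=r_\varepsilon$ with $\varepsilon>0$. On a punctured ball about $x_0$, the function $\rho$ is smooth and $L\rho\ge1/(2\rho)$. Almost surely, $\xi_t\ne x_0$ for all $t\in(0,\zeta)$.*

*Proof.* Normal coordinates show that $\rho^2$ is smooth near $x_0$ and that $L(\rho^2)(x_0)=2n\ge4$. Also $L(\rho^2)\le2\rho L\rho+2$. So there are $c,a>0$, with $a$ below the injectivity radius at $x_0$, such that
$$L\rho\ge\frac1\rho-c\ge\frac1{2\rho}\qquad\text{on }\{0<\rho<a\}.$$

Let $h(u)=\int_u^a e^{cw}\,dw/w$ for $0<u<a$. Then $h(0+)=\infty$, $h'<0$ and $h''=(c-1/u)h'>0$. Therefore
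$$L\,h(\rho)\le h''(\rho)+(1/\rho-c)\,h'(\rho)=0 .$$
Multiply $h(\rho)$ by a smooth non-negative cutoff supported in $\{\rho<a\}$ and equal to $1$ near $x_0$. This gives a function $f\ge0$ with $Lf\le C$ on $M\setminus\{x_0\}$.

Suppose $x_1\ne x_0$, and let $\sigma_\delta$ be the hitting time of $\{\rho\le\delta\}$. For small $\delta$, Dynkin's formula gives
$$h(\delta)\,\mathbb P\{\sigma_\delta\le t\}\le f(x_1)+Ct .$$
Letting $\delta\to0$ shows that $x_0$ is not hit. If $x_1=x_0$, use (F3) and the Markov property at the times $1/k$. ∎

**Proof of Theorem A.** Let $A_t=r(\xi_t)-r(x_1)-\beta_t$. This process is continuous on $[0,\zeta)$.

*Step 1: sum the Taylor inequality.* Fix $0<s<t$ and a compact $K\subset M\setminus\{x_0\}$. Work on the event $\{s<\zeta,\ \xi_s\in K\}$, and put
$$T=t\wedge\inf\{u\ge s:\xi_u\notin K\}.$$
Let $t_j=s+j(t-s)/k$, and let $[u]$ be the last $t_j$ strictly before $u$. By (F1) and (F3), almost surely no $\xi_{t_j}$ lies in $S$. Summing Lemma 1 gives
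$$r(\xi_T)-r(\xi_s)\le\int_s^TDr(\xi_{[u]})\cdot d\xi_u+C\sum_{j<k}|\xi_{t_{j+1}\wedge T}-\xi_{t_j\wedge T}|^2 .$$

Let $k\to\infty$. The integrand is bounded. It tends to $Dr(\xi_u)$ whenever $\xi_u\notin S$, hence for almost every $u$, by (5). On $[s,T]$, the drift and the bracket of $\xi$ have densities bounded in terms of $K$. By the Itô isometry and dominated convergence, the integral therefore tends in $L^2$ to
$$\beta_T-\beta_s+\int_s^T(Dr\cdot v)(\xi_u)\,du .$$
The sum of squares tends in probability to $\sum_i(\langle Z^i\rangle_T-\langle Z^i\rangle_s)$. Thus, with $C_K$ depending only on $K$,
$$A_T-A_s\le C_K\,(T-s)\qquad\text{a.s.} \tag{7}$$

If moreover $K\cap S=\emptyset$, then $r$ agrees near $K$ with a smooth function on $M$, and (6) gives
$$A_T-A_s=\int_s^TLr(\xi_u)\,du\qquad\text{a.s.} \tag{8}$$

*Step 2: read off the formula.* Take countable compact exhaustions of $M\setminus\{x_0\}$ and of $M\setminus S$. Fix a path for which (5) and Lemma 2 hold, and for which (7) and (8) hold for all rational $s,t$ and all $K$ in the respective exhaustion. Almost every path qualifies. By continuity:

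- **(a)** on each compact subinterval of $[0,\zeta)$ where $\xi\neq x_0$, the function $A_u-Cu$ is non-increasing for some $C$;
- **(b)** on the open set $(0,\zeta)\setminus E$, we have $dA_u=Lr(\xi_u)\,du$.

By (a) and Lemma 2, $A$ has locally finite variation on $(0,\zeta)$, and locally $dA\le C\,du$. Since $E$ is Lebesgue-null,
$$dl:=-\mathbf 1_E\,dA$$
is a non-negative measure. It has no atoms because $A$ is continuous. By Lemma 2 it is carried by $\{u:\xi_u\in\operatorname{Cut}_\varepsilon(x_0)\}$. By (b),
$$dA=Lr(\xi_u)\,du-dl,\qquad |dA|=|Lr(\xi_u)|\,du+dl\qquad\text{on }(0,\zeta). \tag{9}$$

*Step 3: time zero.* It remains to check that $A$ has finite variation near $0$.

If $x_1\ne x_0$, this follows from (a).

If $x_1=x_0$ and $\varepsilon>0$, then for small $u>0$ the path lies in the punctured ball of Lemma 2. That ball misses $S$, and $Lr>0$ on it. So $A$ is monotone near $0$, by (b).

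If $x_1=x_0$ and $\varepsilon=0$, then $Lr_0\le C/r_0\le C/r_1\le2C\,Lr_1$ on a punctured ball. By the case $\varepsilon=1$, the function $Lr_1(\xi_u)$ is integrable near $u=0$. By (9), the continuous function $A_t-2C\int_0^tLr_1(\xi_u)\,du$ is non-increasing near $0$.

In each case we may integrate (9) over $(0,t]$. This gives (1), with an absolutely convergent integral and with $l_t=dl((0,t])<\infty$. Formula (1) shows that $l$ is adapted. ∎

## 4. Proof of Theorem B

Sasakian structures are contact, so they have no non-trivial abnormal minimizers. As in [1], curvature enters through the geometric comparison theorem of [2, §3]. Under the hypotheses of Theorem B, it gives
$$\operatorname{diam}(M,d_0)\le\Lambda,\qquad Lr_0\le b(r_0)\ \text{ on }M\setminus S. \tag{10}$$
Here $r_0<\Lambda$ off $S$, because $r_0$ has no critical point there. We use the Laplacian bound only at points where $r_0$ is smooth. Since $b(u)\sim(n+2)/u$ at $0$, Theorem A applies with $\varepsilon=0$ for every $x_1$.

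The function $b$ is decreasing on $(0,\Lambda)$. This follows from the table, since $1/y-\cot y$ on $(0,\pi)$ and $\coth y-1/y$ on $(0,\infty)$ increase from $0$. Indeed, their derivatives are $\sin^{-2}y-y^{-2}>0$ and $y^{-2}-\sinh^{-2}y>0$.

Near a finite $\Lambda$ we have $b(u)=-\kappa/(\Lambda-u)+O(1)$ with $\kappa\ge1$. So, as for Bessel processes of dimension at least $2$, the finite endpoints are entrance boundaries, and $\tilde\xi_t\in(0,\Lambda)$ for all $t>0$. A decreasing drift gives pathwise uniqueness in (2). By the Yamada–Watanabe theorem [12], we may therefore drive (2) by any Brownian motion without changing the law of $\tilde\xi$.

Take $W=\beta/\sqrt2$, continued after $\zeta$ by an independent Brownian motion. This is a Brownian motion by Lévy's theorem. Put $Y=r_0(\xi)-\tilde\xi$. The martingale terms in (1) and (2) cancel, so (5) and (10) give
$$Y_0=0,\qquad dY_t\le\big(b(r_0(\xi_t))-b(\tilde\xi_t)\big)\,dt .$$
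Thus the continuous function $Y$ is non-increasing on every interval where it is positive. Hence $Y\le0$ on $[0,\zeta)$. Closed $d_0$-balls are compact and $\tilde\xi$ does not explode, so $\zeta=\infty$. This proves (3).

On the event $\{\tilde\xi_t<s,\ t\le\tilde\tau_R\}$, continuity gives $\tilde\xi<R$ on $[0,t]$. By (3), we then have $r_0(\xi)<R$ on $[0,t]$ and $r_0(\xi_t)<s$. This proves (4). ∎

## 5. The eigenvalue bound

Let $B=\{r_0<R\}$ with $0<R<\Lambda$, and let $\lambda_1$ be the first Dirichlet eigenvalue of $-L$ on $B$. Let $\tilde\lambda_1$ be the first eigenvalue of $-(\partial_u^2+b\,\partial_u)$ on $[0,R]$, with a Dirichlet condition at $R$. If $k_1=k_2=0$, then $b=(n+2)/u$, and $\tilde\lambda_1$ is the first Dirichlet eigenvalue of the ball of radius $R$ in $\mathbb R^{n+3}$.

**Corollary.** *Under the hypotheses of Theorem B, $\lambda_1\le\tilde\lambda_1$. If $\{r_0\le R\}\ne M$, then also $\lambda_1>0$.*

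*Proof.* Let $\varphi$ be the first eigenfunction of the model, normalized so that $0<\varphi\le1$ on $[0,R)$. For $x\in B$, (3) gives
$$\mathbb P_x\{\tau_R>t\}\ \ge\ \mathbb E\big[\varphi(\tilde\xi_t);\,t<\tilde\tau_R\big]=e^{-\tilde\lambda_1t}\varphi(r_0(x)).$$
Let $P^B_t$ be the Dirichlet semigroup. Integrating over $B$ and using the spectral theorem,
$$e^{-\lambda_1t}\mu(B)\ \ge\ \langle P^B_t1,1\rangle\ \ge\ e^{-\tilde\lambda_1t}\int_B\varphi(r_0)\,d\mu .$$
Letting $t\to\infty$ gives $\lambda_1\le\tilde\lambda_1$.

The heat kernel $p_1$ of $L$ is continuous, symmetric and strictly positive. If the open set $\{r_0>R\}$ is non-empty, compactness of $\overline B$ gives $\theta:=\sup_{x\in B}\int_Bp_1(x,y)\,d\mu(y)<1$. By Schur's test, $e^{-\lambda_1}=\|P_1^B\|_{L^2\to L^2}\le\theta$. ∎

Positivity is stated without a proviso in [1, Theorem 1.1]. One is needed, since $\lambda_1=0$ when $M$ is compact and $B=M$.

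**Remark.** An H-type group of corank $m$ has no non-trivial abnormal minimizers and satisfies $Lr_0\le(n+3m-1)/r_0$ off $S$ [15]. Sections 4 and 5 apply with $b(u)=(n+3m-1)/u$. They give the comparison in [1] with the Euclidean ball of dimension $n+3m$.
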